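\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{cor}[te]{Corollary}
\newtheorem{p}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fix}{\operatorname{fix}}

\begin{document}
\title[Constraint sofic approximations and conjugacy classes]
{Constraint sofic approximations and conjugacy classes of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Arzhantseva and P\u aunescu
that the free group $\F_2$ has a sofic representation with trivial commutant, so
that $\F_2\times\Z$ is not constraint sofic. It rests on one union bound over the
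conjugacy classes of $S_n$. The same bound, applied to subsets, makes the
representation an extreme point of the space of sofic representations.

We also give a short proof of their characterization of permutations with stable
centralizer.
\end{abstract}
\maketitle

\section{Introduction}

A sofic approximation of a group solves its defining relations, up to a small
Hamming error, in finite symmetric groups. When the images of some generators are
prescribed, the relations become equations with coefficients. Arzhantseva and
P\u aunescu \cite{AP} named this a \emph{constraint} approximation and showed that
it may fail to exist even for $\F_2\times\Z$. Their obstruction is a sofic
representation of $\F_2$ whose commutant is trivial.

The construction in \cite{AP} pairs a fixed $n$-cycle with a random one. It takes
from \cite{Pa} a count of the permutations almost commuting with a cycle and the
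asymptotic freeness of random cycles. It then counts, value by value, the
permutations almost commuting with an arbitrary element, and combines the estimates
over dyadic scales. Munteanu and P\u aunescu follow the same scheme in
\cite[Section 7]{MP}.

The finite statement behind the construction is close to what Goldreich and
Wigderson \cite{GW} call \emph{robust self-ordering} of a graph. They prove this
property for random $2d$-regular graphs with $d$ large. They also deduce it from
expansion of a permutation action on pairs of points, which holds for expanding
generators of $\mathrm{SL}_2(p)$ acting on the projective line. This gives another
route to a trivial commutant, but one that depends on a deep spectral gap theorem,
such as Selberg's.

We take both generators $a_1,a_2$ uniformly at random in $S_n$. To say that $b$
almost commutes with $a_i$ is to say that $a_iba_i^{-1}$ is near $b$, and
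$a_iba_i^{-1}$ is just a uniform element of the conjugacy class $C$ of $b$. So the
probability that some $b\in C$ almost commutes with both generators is at most
\[
(\text{size of a Hamming ball})^2/|C|.
\]
The sum over all classes is bounded by a geometric series. Thus we never examine
the structure of almost commuting permutations, and all scales are treated at once.
For exact commutation this is the classical Burnside-type count of pairs with a
common symmetry. The point here is that it survives a Hamming error, with only two
generators.

We proceed as follows.

Section~\ref{sec:def} recalls the definitions.

In Section~\ref{sec:sofic} we prove the main results, Theorems 3.1 and 3.2 and
Corollary 3.15 of \cite{AP} (numbered as in the 2017 preprint). Apart from the
definitions, nothing is taken from earlier work. Two auxiliary estimates are
standard and are proved for completeness: the bound on fixed points of words, by
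the method of Broder and Shamir \cite{BS} (see also \cite{Ni}), and expansion, by
the method of Pinsker \cite{Pi}. The passage from expansion to extreme points
follows \cite{AP}.

Section~\ref{sec:centra} is independent of Section~\ref{sec:sofic}. It reproves
\cite[Theorem 4.3]{AP} on stable centralizers, which answered a question of
Gorenstein, Sandler and Mills \cite{GSM}. There we keep the plan of \cite{AP} and
only shorten its execution.

\section{Sofic approximations and equations with coefficients}\label{sec:def}

The group $S_n$ acts on $X_n=\{1,\ldots,n\}$ and carries the bi-invariant metric
\[
d_H(p,q)=\frac1n\,|\{x\in X_n: p(x)\neq q(x)\}|.
\]
We write $\fix(p)$ for the number of fixed points of $p$, and $|w|$ for the length
of a reduced word $w$. Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. The
\emph{universal sofic group} $\Pi_{k\to\omega}S_{n_k}$ of \cite{ES} is the quotient
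of $\prod_kS_{n_k}$ by the sequences with $\lim_{k\to\omega}d_H(p_k,1)=0$. Its
metric is $d_\omega=\lim_{k\to\omega}d_H$.

\begin{de}
A \emph{sofic representation} of a group $G$ is a homomorphism
$\theta\colon G\to\Pi_{k\to\omega}S_{n_k}$ such that $d_\omega(\theta(g),1)=1$ for
all $g\neq1$. Its \emph{commutant} is the centralizer of $\theta(G)$ in
$\Pi_{k\to\omega}S_{n_k}$.
\end{de}

\begin{de}[\cite{AP}]\label{def:capp}
Let $G=\langle a_1,\ldots,a_\ell,x_1,\ldots,x_m\mid W\rangle$ with $W$ finite, and
fix $a_1^k,\ldots,a_\ell^k\in S_{n_k}$ for each $k$. The group $G$ is
\emph{constraint approximable} with respect to these coefficients if for each
$\delta>0$ there are $k$ and $b_1,\ldots,b_m\in S_{n_k}$ with the following
property. For every word $w$ with $|w|\leqslant1/\delta$, the distance
\[
d_H\big(w(a_1^k,\ldots,a_\ell^k,b_1,\ldots,b_m),1\big)
\]
is less than $\delta$ if $w\in W$, and at least $1-\delta$ if $w\neq1$ in $G$.
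\end{de}

\section{A group which is not constraint sofic}\label{sec:sofic}

In both theorems below, $(n_k)$ is any sequence tending to infinity whose terms
exceed a suitable absolute constant $n_0$.

\begin{te}\label{thm:ncs}
There are $a_1^k,a_2^k\in S_{n_k}$ which define a sofic representation of $\F_2$,
and with respect to which
\[
\F_2\times\Z=\langle a_1,a_2,x\mid[a_1,x],[a_2,x]\rangle
\]
is not constraint approximable.
\end{te}

\begin{te}\label{thm:comm}
There is a sofic representation $\theta\colon\F_2\to\Pi_{k\to\omega}S_{n_k}$ whose
commutant is $\{1\}$.
\end{te}

\subsection{A random pair of permutations}
In Lemma~\ref{lem} and in the propositions of this section, $a_1,a_2$ are
independent uniform elements of $S_n$. \emph{With high probability} means with
probability tending to $1$ as $n\to\infty$.

\begin{lem}\label{lem}
Let $S_n$ act transitively on a set $\Omega$. For each $u\in\Omega$, let
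$B(u)\subseteq\Omega$ be a set with at most $N$ elements. The probability that
some $u\in\Omega$ satisfies $a_1\cdot u\in B(u)$ and $a_2\cdot u\in B(u)$ is at
most $N^2/|\Omega|$.
\end{lem}
\begin{proof}
For fixed $u$, the points $a_1\cdot u$ and $a_2\cdot u$ are independent and uniform
in $\Omega$. So the probability is at most $|\Omega|\,(N/|\Omega|)^2$.
\end{proof}

\begin{p}\label{p:rigid}
With high probability,
\begin{equation}\label{eq:rigid}
d_H(b,1)\leqslant5\max_{i=1,2}d_H(a_ib,ba_i)\quad\text{for all }b\in S_n.
\end{equation}
\end{p}
\begin{proof}
Let $C$ be a conjugacy class whose elements move exactly $m\geqslant2$ points. If
$b\in C$ violates \eqref{eq:rigid}, then both $a_iba_i^{-1}$ differ from $b$ in at
most $r=\lfloor m/5\rfloor$ points. The number of permutations this close to $b$ is
at most $\binom nr r!\leqslant n^{m/5}$. By Lemma~\ref{lem} for the conjugation
action, $C$ contains a violating element with probability at most $n^{2m/5}/|C|$.

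A permutation commuting with $b\in C$ is determined by the way it permutes the
$n-m$ fixed points of $b$, and by its value at one point of each of the at most
$m/2$ other cycles. Hence
\[
|C|\geqslant\frac{n!}{(n-m)!\,n^{m/2}}\geqslant\Big(\frac{\sqrt n}{e}\Big)^m,
\]
where we used $n!/(n-m)!\geqslant(n!)^{m/n}\geqslant(n/e)^m$. The classes moving
$m$ points are given by partitions of $m$, so there are at most $2^m$ of them.
Therefore \eqref{eq:rigid} fails with probability at most
\[
\sum_{m\geqslant2}2^m\,n^{2m/5}\Big(\frac e{\sqrt n}\Big)^m
=\sum_{m\geqslant2}\big(2e\,n^{-1/10}\big)^m\longrightarrow0.\qedhere
\]
\end{proof}

\begin{p}\label{p:free}
With high probability,
\begin{equation}\label{eq:free}
\fix w(a_1,a_2)\leqslant4^{|w|}\sqrt n\quad\text{for all }1\neq w\in\F_2.
\end{equation}
\end{p}
\begin{proof}
Let $w=s_\ell\cdots s_1$ be reduced, with $\ell\leqslant n/2$. Fix $x_0\in X_n$ and
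reveal the points $x_j=s_j(x_{j-1})$ one at a time. Suppose that
$x_0,\ldots,x_{j-1}$ are distinct. Since $s_j\neq s_{j-1}^{-1}$, the value of $s_j$
at $x_{j-1}$ has not yet been revealed, so $x_j$ is uniform on a set of at least
$n-j+1$ points. It repeats an earlier point with probability at most
$j/(n-j+1)\leqslant2\ell/n$. Summing over $j$ and $x_0$, we see that the expectation
of $\fix w(a_1,a_2)$ is at most $2\ell^2$. This bound is trivially true for
$\ell>n/2$ as well.

There are $4\cdot3^{\ell-1}$ reduced words of length $\ell$. By Markov's inequality,
\eqref{eq:free} fails with probability at most
$n^{-1/2}\sum_{\ell\geqslant1}4\cdot3^{\ell-1}\cdot2\ell^2\,4^{-\ell}=O(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ncs} and~\ref{thm:comm}]
For $n>n_0$, some pair in $S_n$ satisfies both \eqref{eq:rigid} and
\eqref{eq:free}. Choose such a pair $a_1^k,a_2^k\in S_{n_k}$ for each $k$, and send
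the generators of $\F_2$ to $\Pi_{k\to\omega}a_1^k$ and $\Pi_{k\to\omega}a_2^k$. By
\eqref{eq:free}, the resulting homomorphism $\theta$ is a sofic representation. If
$b=\Pi_{k\to\omega}b_k$ lies in its commutant, then \eqref{eq:rigid} gives
\[
d_\omega(b,1)\leqslant5\lim_{k\to\omega}\max_id_H(a_i^kb_k,b_ka_i^k)=0.
\]
This proves Theorem~\ref{thm:comm}.

For Theorem~\ref{thm:ncs}, take $\delta=1/6$ in Definition~\ref{def:capp}. The two
relators and the word $x$ would give some $b\in S_{n_k}$ with
$\max_id_H(a_i^kb,ba_i^k)<1/6$ and $d_H(b,1)\geqslant5/6$. This contradicts
\eqref{eq:rigid}.
\end{proof}

\subsection{Extreme points}
We recall the convex structure from \cite[Sections 1.4, 2.2 and 2.3]{Pa1}. An
\emph{amplification} of a sofic representation acts on the sets
$X_{n_k}\times X_{r_k}$ through the first coordinate. The space $Sof(G,P^\omega)$
consists of the classes $[\theta]$ of sofic representations, two being identified
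when they have conjugate amplifications. For $0<t<1$, the class
$t[\varphi]+(1-t)[\psi]$ is that of a direct sum of amplifications of $\varphi$ and
$\psi$, whose relative sizes tend to $t$ and $1-t$. The restriction of a
representation to asymptotically invariant sets $Z_k$ of positive limit density is
called a \emph{cut}. Its class does not change when $Z_k$ is altered in $o(|Z_k|)$
points.

\begin{p}\label{p:exp}
With high probability,
\begin{equation}\label{eq:exp}
\min\{|Y|,n-|Y|\}\leqslant32\max_{i=1,2}|a_iY\triangle Y|
\quad\text{for all }Y\subseteq X_n.
\end{equation}
\end{p}
\begin{proof}
Passing to complements, it suffices to consider $1\leqslant m=|Y|\leqslant n/2$.
Put $\tau=n/m\geqslant2$. For real $0<\rho\leqslant n$, the number of subsets of
$X_n$ of size at most $\rho$ is at most
$(n/\rho)^\rho(1+\rho/n)^n\leqslant(en/\rho)^\rho$. So the number of sets $Y'$ with
$|Y'\triangle Y|\leqslant m/32$ is at most
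\[
(32e\tau)^{m/32}\leqslant\tau^{m/4},
\]
because $32e<2^7\leqslant\tau^7$. Apply Lemma~\ref{lem} to the action on subsets of
size $m$, of which there are $\binom nm\geqslant\tau^m$. We find that
\eqref{eq:exp} fails with probability at most
$\sum_{1\leqslant m\leqslant n/2}(m/n)^{m/2}$. The $m$-th term is at most
$2^{-m/2}$ and tends to $0$ as $n\to\infty$, so the sum tends to $0$.
\end{proof}

\begin{cor}\label{cor:ext}
The representation $\theta$ of Theorem~\ref{thm:comm} can be chosen so that it acts
ergodically on the Loeb space and $[\theta]$ is an extreme point of
$Sof(\F_2,P^\omega)$.
\end{cor}
\begin{proof}
Enlarging $n_0$, choose the pairs $a_1^k,a_2^k$ to satisfy \eqref{eq:exp} as well.
Let $Z_k\subseteq X_{n_k}\times X_{r_k}$ be asymptotically invariant under an
amplification of $\theta$. Replace each slice $Z_k\cap(X_{n_k}\times\{j\})$ by the
empty slice or the full one, whichever is nearer. This gives a set
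$X_{n_k}\times J_k$. Summing \eqref{eq:exp} over the slices, we get
\[
|Z_k\triangle(X_{n_k}\times J_k)|
\leqslant32\sum_{i=1,2}|(a_i^k\times\mathrm{id})Z_k\triangle Z_k|=o(n_kr_k)
\quad\text{as }k\to\omega.
\]
Every Loeb measurable set is, up to a null set, an ultraproduct of subsets. So the
case $r_k=1$ is ergodicity.

In general, the estimate shows that every cut of an amplification of $\theta$ has
the class of an amplification of $\theta$, namely $[\theta]$. If
$[\theta]=t[\varphi]+(1-t)[\psi]$ with $0<t<1$, then by definition $[\varphi]$ and
$[\psi]$ are classes of such cuts. Hence $[\varphi]=[\psi]=[\theta]$.
\end{proof}

In particular, the commutant of an extreme point need not act ergodically. This is
the negative answer to \cite[Question 2.14]{Pa1} found in \cite{AP}.

\section{The centralizer equation}\label{sec:centra}

For $p\in S_n$ and an integer $L\geqslant0$, let $\lambda_L(p)$ be the proportion of
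points lying in cycles of length greater than $L$. For a sequence $p_k\in S_{n_k}$
with image $p=\Pi_{k\to\omega}p_k$, the proportion of points in infinite cycles is
\[
cyc_\infty(p)=\inf_L\lim_{k\to\omega}\lambda_L(p_k).
\]

\subsection{Distance to the centralizer}
Write $Z(p)$ for the centralizer of $p$ in $S_n$.

\begin{p}\label{p:centra}
Let $p\in S_n$ and $L\geqslant3$.
\begin{enumerate}
\item Every $q\in S_n$ satisfies
$d_H(q,Z(p))\leqslant\lambda_L(p)+L\,d_H(pq,qp)$.
\item Some $q\in S_n$ satisfies $d_H(pq,qp)\leqslant3/L$ and
$d_H(q,Z(p))\geqslant\lambda_L(p)/3$.
\end{enumerate}
\end{p}
\begin{proof}
(1) Let $Y$ be the union of the cycles of $p$ of length at most $L$ on which
$pq=qp$ holds at every point. Its complement has density at most
$\lambda_L(p)+L\,d_H(pq,qp)$. The map $q$ conjugates $p|_Y$ to $p|_{q(Y)}$. So $p$
has the same cycle type on the complements of $Y$ and of $q(Y)$, and $q|_Y$ extends
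to an element of $Z(p)$.

(2) On each cycle $(x_1\ldots x_t)$ of $p$ with $t>L$, let $q$ act as the cycle
$(x_1\ldots x_h)$, where $h=\lfloor t/2\rfloor\geqslant2$. Let $q$ fix all other
points. Then $pq$ and $qp$ can differ only at the points $x_{h-1},x_h,x_t$ of these
cycles, and there are at most $n/L$ such cycles. An element of $Z(p)$ fixes either
all the points of a cycle of $p$ or none of them. So on a cycle of length $t>L$ it
differs from $q$ in at least $\min\{h,t-h\}\geqslant t/3$ points.
\end{proof}

\subsection{Stable centralizers}

\begin{de}[\cite{AP}]
A sequence $p_k\in S_{n_k}$ has \emph{stable centralizer} if every element of
$\Pi_{k\to\omega}S_{n_k}$ commuting with $\Pi_{k\to\omega}p_k$ has the form
$\Pi_{k\to\omega}s_k$ with $s_k\in Z(p_k)$ for all $k$.
\end{de}

\begin{te}\label{thm:centra}
A sequence $(p_k)$ has stable centralizer if and only if
$cyc_\infty(\Pi_{k\to\omega}p_k)=0$.
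\end{te}
\begin{proof}
Put $p=\Pi_{k\to\omega}p_k$ and $c=cyc_\infty(p)$. Let $q=\Pi_{k\to\omega}q_k$
commute with $p$, and choose $s_k\in Z(p_k)$ nearest to $q_k$. Letting $k\to\omega$
and then $L\to\infty$ in Proposition~\ref{p:centra}(1) gives
$\lim_{k\to\omega}d_H(q_k,s_k)\leqslant c$. So $c=0$ implies stability.

If $c>0$, let $L_k\geqslant0$ be the largest integer with
$\lambda_{L_k}(p_k)\geqslant c/2$. Since $\lim_{k\to\omega}\lambda_L(p_k)\geqslant c$
for each $L$, we have $\lim_{k\to\omega}L_k=\infty$. Take $q_k$ from
Proposition~\ref{p:centra}(2) with $L=L_k$, and $q_k=1$ if $L_k<3$. Then
$\Pi_{k\to\omega}q_k$ commutes with $p$, and is at distance at least $c/6$ from
every $\Pi_{k\to\omega}s_k$ with $s_k\in Z(p_k)$.
\end{proof}

\end{document}
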